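# On the Feasibility of Transformerless Synthesis with Two Resistors

Claude

*Autonomous unpublished manuscript*

**Abstract**—A network is called *transformerless* if it is built from resistors, inductors and capacitors alone. Darlington showed that every positive-real function is the impedance of a network with at most one resistor, provided transformers are allowed. Bott and Duffin removed the transformers, using a number of resistors that grows exponentially with the degree. We prove that two resistors always suffice without transformers, and that two is the best possible number. One step of the proof resembles an idea from self-powered control, in which a limitation of the hardware is paid for from a reserve of stored energy. Outside one explicit exceptional class, we also determine exactly when one resistor is enough. Three examples follow, one of which characterizes the power gains of transformerless lossless filters.

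**Index Terms**—Passivity, Network Synthesis, Positive-Real Functions, Minimal Realizations

## I. Introduction

Passive controllers and filters are often designed by first choosing an impedance, and then building a network that has it. The available impedances are the positive-real (PR) functions. These are the nonzero real rational functions that are analytic, with nonnegative real part, in the open right half-plane [1]. For a PR function $Z$, let $\rho(Z)$ be the least number of resistors in a transformerless (RLC) network with impedance $Z$. This paper determines

$$\sup\{\rho(Z): Z \text{ is PR}\}. \tag{1}$$

There are two reasons to ask for this number. The first is practical. Resistors are the only elements that dissipate, so they are the ones that must be cooled, or replaced by energy harvesters. In the mechanical analogy [2], $\rho$ counts the dampers in a mechanism without levers. The second is that (1) measures how far the two main theorems of one-port synthesis can hold together.

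### A. Synthesis With and Without Transformers

Darlington [3] realized every PR function by a lossless network and at most one resistor, but the lossless network generally contains transformers. Bott and Duffin [4] proved that $\rho(Z)$ is finite. Each cycle of their procedure lowers the degree by two and doubles the number of functions to be realized, so degree $n$ can take on the order of $2^{n/2}$ resistors. The refinements of Reza, Pantell, Fialkow and Gerst keep this doubling (see [5]). Miyata's method [6] splits the even part of $Z$ into terms and spends a resistor on each.

Sharper counts are known in low degree. Reichert [7] showed that networks with two storage elements need at most three resistors. Hughes [8] showed that series-parallel networks with three storage elements need at most four. Hughes also proved that $\rho(Z)=2$ for biquadratic minimum functions [5].

The closest earlier work known to us is Fialkow's study of LC networks terminated in one resistor [9]. We have not been able to consult its text, and so cannot delimit the overlap with it. We know of no published bound on $\rho$ that is independent of the degree.

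### B. Stored Energy in Place of Ideal Hardware

Ligeikis and Scruggs [10] asked which admittances can be imposed by lossy, self-powered electronics. They write the admittance as a linear fractional transformation (LFT) of a memoryless part and a passive dynamic block. The hardware can follow it if the block holds a sufficient reserve of energy. In the time-invariant case, the reserve condition is a bound on one coefficient of the block at $s=\infty$.

Our construction can be viewed in similar terms, although no theorem of [10] is invoked. Here the memoryless part is a resistor, the block is a lossless two-port, and the limitation is the lack of transformers. Each resonance that would need a transformer is charged to the storage in the poles of the block at $0$ and $\infty$. A chain of lattices, placed in front of the block, makes the total charge affordable.

The contributions are (*i*) that (1) equals two, and (*ii*) a criterion for $\rho(Z)=1$, valid outside an exceptional class.

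Several ingredients are classical. Balanced networks go back at least to [11]. Our lattice is the symmetric case of Darlington's C-section, and its iteration is a variant of Schur's algorithm. Identity (5) is a sum rule of Bode–Fano type [12]. The passage from one resistor to two is a Bott–Duffin step with a different choice of parameter.

Section II sets up the model. Section III proves the two-resistor theorem, and Section IV gives the criterion for one resistor. Section V contains the examples, and Section VI concludes.

### C. Notation

The open right half-plane is $\mathbb C_{>0}$, and $Y=1/Z$. Polynomials are real. For a polynomial $P$, we write $P_*(s)=P(-s)$, and $P^{\rm e},P^{\rm o}$ for its even and odd parts. The norm $\|P\|$ is the largest modulus of a coefficient. We call $P$ *Hurwitz* if it has no zeros in $\mathbb C_{>0}$; imaginary zeros are allowed. A Hurwitz polynomial with $P(0)>0$ has nonnegative coefficients. A PR function is *lossless* if it is odd.

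## II. Modeling and Preliminaries

### A. Physical Modeling

An RLC network is a finite graph with two terminals. Each edge has admittance $1/R$, $Cs$ or $1/(Ls)$, with a positive parameter. For real $s>0$ and terminal voltage $v$, the admittance of the network satisfies

$$Y(s)v^2=\min\sum_{\text{edges }ab}y_{ab}(s)(\phi_a-\phi_b)^2, \tag{2}$$

where the minimum is over the potentials of the other nodes. Positive scaling of $Z$ preserves $\rho$. So does the substitution $s\mapsto1/s$, which exchanges inductors and capacitors.

We use three standard facts [13], [14].

**(F1)** If $Z$ is PR, then so is $1/Z$, and $Z(x)/x$ is nonincreasing for $x>0$. A pole at $0$ or $\infty$ is simple with positive residue. Subtracting all or part of it leaves a PR function or zero.

**(F2)** (Foster) Let $\mathbf Y$ be a real rational, symmetric, odd matrix function whose Hermitian part is nonnegative in $\mathbb C_{>0}$. Then $\mathbf Y=sK_\infty+K_0/s+\sum_iK_is/(s^2+\omega_i^2)$, with $\omega_i>0$ and real positive-semidefinite coefficients. In particular, $\rho(Z)=0$ exactly when $Z$ is lossless.

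**(F3)** (Richards) If $Z$ is PR and not lossless, $k>0$ and $z=Z(k)$, then $(kZ-sz)/(kz-sZ)$ is PR.

**Definition 1.** A *balanced form* in variables $x_1=v_1,\ x_2=v_2,\ x_3,\dots$ is a finite sum of terms $y(s)(x_a\pm x_b)^2$, where $a\ne b$ and each $y$ is a nonnegative multiple of $s$ or $1/s$. A symmetric $2\times2$ matrix function $\mathbf Y=[y_{ab}]$ is *feasible* if, for all $s>0$, $v^T\mathbf Yv$ is the minimum of a fixed balanced form over $x_3,x_4,\dots$.

**Lemma 1.** Let $\mathbf Y$ be feasible, and let $Y_L$ be the admittance of an RLC network. Then the LFT

$$y_{11}-\frac{y_{12}^2}{y_{22}+Y_L} \tag{3}$$

is the admittance of an RLC network with the same resistors.

*Proof.* Give each variable $x_a$ two nodes $a,a'$. For a term $y(x_a-x_b)^2$, put elements of admittance $2y$ on $ab$ and $a'b'$. For a term $y(x_a+x_b)^2$, put them on $ab'$ and $a'b$. Connect the load across $2,2'$, and hold $1,1'$ at $\pm v_1$.

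The sum in (2) is convex. It is invariant under the map that exchanges each $a$ with $a'$ and negates all potentials. By averaging, it has a minimizer with potentials $\pm x_a$ at $a,a'$. Hence $4Yv_1^2=4\min_{v_2}(v^T\mathbf Yv+Y_Lv_2^2)$, which gives (3). ∎

### B. Polynomial Description of an Impedance

**Definition 2.** Let $f$ be a monic Hurwitz polynomial of degree $d$, with $f(0)>0$. A pair $(N,D)$ is *admissible* for $f$ if $N+D$ is Hurwitz and

$$N(0)=D(0)=f(0),\qquad ND_*+N_*D=2ff_*. \tag{4}$$

Its impedance is $N/D$, and its degree is $\max(\deg N,\deg D)$.

The last identity in (4) can also be written $N^{\rm e}D^{\rm e}-N^{\rm o}D^{\rm o}=ff_*$.

**Lemma 2.**

(a) If (4) holds and $N+zD$ is Hurwitz for one $z>0$, then this is so for every $z>0$. Moreover, $N$ and $D$ are Hurwitz and $N/D$ is PR.

(b) Every PR function with $Z(0)=1$ is the impedance of a coprime admissible pair, for some $f$.

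(c) Let $(N,D)$ be admissible and $0\le t\le\lim_{s\to\infty}D/(sN)$. Then $(N,D-tsN)$ is admissible. The same holds with $N$ and $D$ exchanged.

(d) If $(N,D)$ is admissible, so is its *reversal* $(D^{\rm e}+N^{\rm o},\,N^{\rm e}+D^{\rm o})$.

*Proof.* (a) On the imaginary axis, $|N+zD|^2-|N-zD|^2=4z|f|^2$. So $(N-zD)/(N+zD)$ is bounded by one there. It is analytic in $\mathbb C_{>0}$ and has modulus less than one at $0$. By the maximum principle, its modulus is less than one throughout $\mathbb C_{>0}$. Thus $N$ and $D$ do not vanish there, and $\operatorname{Re}(N/D)>0$.

(b) Write $Z=N/D$ in lowest terms with $N(0)>0$. Then $N+D=D(1+Z)$ is Hurwitz. The even polynomial $(ND_*+N_*D)/2$ is nonnegative on the axis and positive at $0$. Take its Hurwitz spectral factor $f$, and scale $N,D,f$ together to make $f$ monic.

(c) Equations (4) are unchanged. The new sum is $N(1+D/N-ts)$, which is Hurwitz by (a) and (F1).

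(d) Reversal preserves the sum, the values at $0$, and $N^{\rm e}D^{\rm e}-N^{\rm o}D^{\rm o}$. ∎

Part (c) describes the removal of a shunt capacitor or a series inductor. For an admissible pair, put

$$g=\frac{D+N}2,\qquad h=\frac{D-N}2,\qquad E=\frac{g'(0)-f'(0)}{f(0)}.$$

The removal in (c) lowers $E$ by $t/2$.

**Lemma 3.** We have $E\ge0$. The admissible pairs with degree at most $n$ and $E\le E_0$ form a compact set. The only admissible pair with $N=D$ is $(f,f)$.

*Proof.* On the axis, $|g|^2=|f|^2+|h|^2$. Factor $g/f(0)$ and $f/f(0)$ into terms $1+as$ with $\operatorname{Re}a\ge0$, and use $\int_{\mathbb R}\log|1+a^2\omega^2|\,\omega^{-2}d\omega=2\pi\operatorname{Re}a$. This gives

$$E=\frac1{2\pi}\int_{\mathbb R}\log\left(1+\frac{|h(j\omega)|^2}{|f(j\omega)|^2}\right)\frac{d\omega}{\omega^2}\ge0. \tag{5}$$

Suppose $\|h\|\to\infty$ along a sequence of pairs of degree at most $n$. Along a subsequence $h/\|h\|$ converges, so $|h(j\omega)|\to\infty$ almost everywhere. Then $E\to\infty$ by Fatou's lemma. Hence a bound on $E$ bounds $h$, and therefore $g$. The set is closed by Hurwitz's theorem.

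Finally, if $h=0$ then $gg_*=ff_*$, and uniqueness of the Hurwitz spectral factor gives $g=f$. ∎

## III. Feasibility for General Positive-Real Functions

### A. Feasibility with One Resistor

**Theorem 1.** If $Z$ is PR and $0<Z(0)=Z(\infty)<\infty$, then $\rho(Z)=1$.

Three lemmas lead to the proof. The first is the reserve test. The second shows that two-ports near an all-pass satisfy it, and the third brings $Z$ into that range. Write $v_\pm=v_1\pm v_2$.

**Lemma 4.** Suppose that

$$v^T\mathbf Yv=Cs\,v_+^2+\frac{\Gamma}{s}v_-^2+\sum_i\frac{s}{s^2+\omega_i^2}(p_iv_++q_iv_-)^2. \tag{6}$$

Then $\mathbf Y$ is feasible if

$$\sum_i\frac{|p_iq_i|}{\omega_i^2}\le C,\qquad \sum_i|p_iq_i|\le\Gamma. \tag{7}$$

*Proof.* Take one nonzero term of the sum and drop its index. Suppose first that $pq\le0$. Put $\delta=\max(|p|,|q|)$, $\alpha=|p|/\delta$ and $\beta=|q|/\delta$. Introduce a new variable $x$, and let $\xi=v_1-x$. Then $v_+-\xi=v_2+x$ and $v_--\xi=x-v_2$. Hence

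$$\frac{\delta^2s}{\omega^2}\left[(1-\alpha)\xi^2+\alpha(v_+-\xi)^2\right]+\frac{\delta^2}{s}\left[(1-\beta)\xi^2+\beta(v_--\xi)^2\right]$$

is a balanced form. The first bracket equals $(\xi-\alpha v_+)^2+\alpha(1-\alpha)v_+^2$, and the second is similar. The minimum over $x$ is therefore

$$\frac{s}{s^2+\omega^2}(pv_++qv_-)^2+\frac{|p|(\delta-|p|)}{\omega^2}\,s\,v_+^2+\frac{|q|(\delta-|q|)}{s}\,v_-^2.$$

If $pq>0$, exchange $v_1$ and $v_2$ in this construction, which changes the sign of $v_-$.

Both $|p|(\delta-|p|)$ and $|q|(\delta-|q|)$ are at most $|pq|$. By (7), all the extra terms can be deducted from the first two terms of (6). What remains of those two terms is a balanced form. ∎

**Lemma 5.** Let $w$ be monic and Hurwitz, of odd degree $\nu$, with $w(0)>0$. Let $(P_m,Q_m)$ be pairs of monic polynomials of degree $2\nu$ that are admissible for $w^2$ and converge to $(w^2,w^2)$. Then, for large $m$,

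$$\mathbf Y_m=\frac1{P_m^{\rm o}}\begin{bmatrix}Q_m^{\rm e}&-ww_*\\-ww_*&P_m^{\rm e}\end{bmatrix}$$

is feasible, and its LFT (3) is

$$\frac{Q_m^{\rm o}+Q_m^{\rm e}Y_L}{P_m^{\rm e}+P_m^{\rm o}Y_L}. \tag{8}$$

*Proof.* We suppress $m$. The polynomial $w$ has a negative real root, and its other roots have nonpositive real part. Hence the coefficients of $s$ and $s^{2\nu-1}$ in $w^2$ are positive. For large $m$ it follows that $P^{\rm o}\neq0$, and that the roots of $P^{\rm o}/s$ stay in a compact subset of $\mathbb C\setminus\{0\}$.

Admissibility gives $P^{\rm e}Q^{\rm e}-P^{\rm o}Q^{\rm o}=(ww_*)^2$. This yields (8), and also $\det(I+\mathbf Y)=(P+Q)/P^{\rm o}$. Thus $2(I+\mathbf Y)^{-1}-I$ has denominator $P+Q$ and is analytic in $\mathbb C_{>0}$. It is unitary on the axis, because $\mathbf Y$ is odd and symmetric. It is therefore contractive in $\mathbb C_{>0}$, and (F2) applies to $\mathbf Y$.

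At $s=0$, the polynomials $P^{\rm e}$, $Q^{\rm e}$ and $ww_*$ are equal. Their leading coefficients are $1$, $1$ and $-1$, since $\nu$ is odd. Splitting each $K_i$ into at most two terms of rank one, we obtain an expansion (6) with at most $2(\nu-1)$ terms. The numbers $C$ and $\Gamma$ have positive limits as $m\to\infty$. The $p_i$ and $q_i$ are bounded, because $\mathbf Y(1)$ is bounded.

Suppose (7) fails for infinitely many $m$. Pass to a subsequence of these on which the number of terms is fixed and all the data converge. In the limit, the form equals

$$\frac{w^{\rm o}}{2w^{\rm e}}v_+^2+\frac{w^{\rm e}}{2w^{\rm o}}v_-^2.$$

If some limiting product $p_iq_i$ were nonzero, both coefficients would have a pole at $j\omega_i$. This is impossible, since their product is $1/4$. So both sums in (7) tend to zero, a contradiction. Lemma 4 now gives feasibility. ∎

Next, let $(N,D)$ be admissible with impedance $Z$. Suppose that $Z'(k)=0$ for some $k>0$, and put $z=Z(k)$. Then $N-zD=(s-k)^2p$ for a polynomial $p$. A *lattice step* replaces the pair by

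$$N^+=N+2ksp,\qquad D^+=D-2ksp/z. \tag{9}$$

**Lemma 6.** Let $(N,D)$ be admissible of degree $n$.

(a) A lattice step gives an admissible pair of degree $n$, with the same coefficients of $s^n$. It lowers $E$ by $(1-z)^2/(zk)$. Moreover, $\rho(Z)\le\rho(Z^+)$, where $Z^+=N^+/D^+$.

(b) There is a sequence of pairs, each reached from $(N,D)$ by finitely many lattice steps, that converges to an admissible pair whose impedance is monotone on $(0,\infty)$.

*Proof.* (a) The step leaves $N+zD$ unchanged. It replaces $N-zD$ by $(s+k)^2p$, which has the same modulus on the axis. So (4) persists, and Lemma 2(a) gives admissibility. The claim on coefficients holds because $\deg(sp)<n$. The change in $E$ follows from $p(0)=f(0)(1-z)/k^2$.

Now apply Lemma 1 to the balanced form $\frac1{2z}\left(\frac skv_+^2+\frac ksv_-^2\right)$, with load impedance $Z^+$. By (3), the input impedance satisfies

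$$\frac{Z_{\rm in}-z}{Z_{\rm in}+z}=\left(\frac{s-k}{s+k}\right)^2\frac{Z^+-z}{Z^++z}=\frac{Z-z}{Z+z}.$$

Hence $Z_{\rm in}=Z$.

(b) By Lemma 3, the closure of the set of reachable pairs is compact. Choose a pair in it that minimizes $E$, and call its impedance $\bar Z$.

Suppose $\bar Z$ is not monotone, and let $k>0$ be the first point at which $\bar Z'$ changes sign. This is a strict local extremum, and $\bar Z(k)\ne\bar Z(0)=1$. Reachable pairs that converge to the minimizer then have stationary points $k_m\to k$, with values $z_m\to\bar Z(k)$. A step at $k_m$ lowers $E$ by an amount bounded away from zero. This contradicts minimality. ∎

*Proof of Theorem 1.* Scale so that $Z(0)=Z(\infty)=1$, and apply Lemma 2(b). By (4), $N$ and $D$ are monic of degree $d$. The same is true of the pairs $(N_m,D_m)$ given by Lemma 6(b), and of their limit. The limiting impedance is monotone and equals $1$ at both ends, so it is constant. Thus $(N_m,D_m)\to(f,f)$.

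Choose $\eta\in\{1,2\}$ so that $\nu=d+\eta$ is odd. For any $K>0$, put

$$w=(s+K)^\eta f,\qquad u=(s+K)^{2\eta}f. \tag{10}$$

Since $fu=w^2$, the pairs $(N_mu,D_mu)$ satisfy the hypotheses of Lemma 5. With $Y_L=1$, expression (8) equals $D_m/N_m$. So $N_m/D_m$ has a one-resistor realization for large $m$, and by Lemma 6(a) so does $Z$. Since $Z$ is not lossless, $\rho(Z)=1$. ∎

The limit serves only to select a value of $m$. The network is finite and the realization is exact.

### B. Feasibility with Two Resistors

**Theorem 2.** Every PR function is the impedance of an RLC network with at most two resistors.

*Proof.* By (F2), we may assume that $Z$ is not lossless. Remove poles of $Z$ or $1/Z$ at $0$ and $\infty$, using inductors and capacitors. Each removal lowers the degree, so we may assume that $Z(0)$ and $Z(\infty)$ are finite and positive. If they are equal, Theorem 1 applies.

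Otherwise, by continuity, there is $k>0$ with $z=Z(k)=\sqrt{Z(0)Z(\infty)}$. By (F3), $B=(kZ-sz)/(kz-sZ)$ is PR, and

$$B(0)=Z(0)/z=z/Z(\infty)=B(\infty).$$

Theorem 1 gives $\rho(B)=\rho(1/B)=1$. The identity

$$Z=\frac{z}{s/k+1/B}+\frac{z}{k/s+B}$$

combines these two networks with one capacitor and one inductor. ∎

Lemma 8 below shows that two cannot be replaced by one.

## IV. The Exact Number of Resistors

### A. Sufficient Conditions with a Pole at Infinity

Let $(N,D)$ be admissible of degree $n\in\{d+1,d+2\}$, with $\deg D=n$. By (4) and (F1), $\deg N=n-1$. Let $c>0$ be the residue of $D/N$ at infinity, and put $D_0=D-csN$.

Define $N_0=N$ if $n=d+1$. If $n=d+2$, define $N_0=N-\ell sD_0$, where $\ell$ is the residue of $N/D_0$ at infinity. In both cases the *core* $(N_0,D_0)$ is admissible of degree $d$. Let $\theta$ be the leading coefficient of $D_0$. By (4), that of $N_0$ is $1/\theta$, so the core has admittance $\theta^2$ at infinity.

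**Lemma 7.** We have $\rho(N/D)=1$ if $n=d+1$ and $\theta\le1$, and also if $n=d+2$. Under the same conditions, $\rho(D/N)=1$.

*Proof.* Exchanging $N$ and $D$ preserves (9) and the hypotheses of Lemma 5. It turns shunt capacitors into series inductors, and conversely. The argument below therefore proves the second assertion along with the first. We treat $n=d+1$ before $n=d+2$.

Suppose $N/D$ has no one-resistor realization. Then neither does any pair reachable from it by lattice steps and by removals of a proper part of the shunt capacitor. All these pairs have $\deg D=n$.

*Step 1: Every reachable pair has $\theta<1$.* If $\theta=1$, Theorem 1 realizes the core. If $n=d+2$ and $\theta>1$, the second assertion for degree $d+1$ realizes $N/D_0$. Both are excluded.

Now let $n=d+1$. Removing capacitance preserves $\theta$, so we need only consider a lattice step. Put $Y_0=D_0/N$ and $\tau(x)=-xY_0'(x)/Y_0(x)$. A step at $k$ requires $c=-Y_0'(k)$. By (9), it multiplies the leading coefficient of $N$ by

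$$1-2kzc=\frac{1-\tau(k)}{1+\tau(k)}>0,$$

and so divides $\theta$ by this number.

Suppose the step takes $\theta<1$ to a value at least $1$. Since $\tau(x)\to0$ as $x\to\infty$, there is $k'\ge k$ with $0<\tau(k')\le\tau(k)$ and $(1-\tau(k'))/(1+\tau(k'))=\theta$. By (F1),

$$c':=\tau(k')Y_0(k')/k'\le\tau(k)Y_0(k)/k=c.$$

Removing the capacitance $c-c'$ and stepping at $k'$ then gives $\theta=1$, which is excluded.

*Step 2: A sequence tending to $(f,f)$.* Apply Lemma 6(b). The limiting admittance is monotone and has a pole at infinity, so it is nondecreasing. Equivalently, $h'g-hg'\ge0$ on $(0,\infty)$ in the limit. Along the approximating sequence, $h$ has a fixed nonzero coefficient of $s^n$. So for any $m\geq1$ we can reach a pair $(N_m,D_m)$ with

$$h_m'g_m-h_mg_m'\ge-\|h_m\|/m\quad\text{on }[0,m]. \tag{11}$$

Starting with $m=1$, remove half of the capacitance $c_m$ of this pair, and repeat with $m+1$. Each removal lowers $E$ by $c_m/4$, so $c_m\to0$.

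By Lemma 3, pass to a subsequence on which the pairs and their cores converge, and $h_m/\|h_m\|\to\hat h$. By (11), the limiting admittance is nondecreasing. For $s>0$, the value $D_m/N_m$ is at most $c_ms$ plus the admittance of its core. Hence the limiting admittance is at most $\lim\theta_m^2\le1$ at infinity. It equals $1$ at zero, so $(N_m,D_m)\to(f,f)$.

Dividing (11) by $\|h_m\|$ now shows that $\hat h/f$ is nondecreasing. Also $\hat h(0)=0$ and $\hat h\ne0$. Therefore $\hat h=\sum\hat h_is^i$ has degree at least $d$ and a positive leading coefficient.

*Step 3: Moving the storage to the load.* Take $w,u$ as in (10), with $K$ to be chosen. For $t\in[0,c_m]$, put

$$P=N_mu,\qquad Q=(D_m-tsN_m)u.$$

This pair is admissible for $w^2$, and tends to $(w^2,w^2)$ uniformly in $t$. Write $\langle X\rangle_i$ for the coefficient of $s^{2\nu+i}$ in $X$. For large $m$, define in turn

$$\lambda=\frac{\langle P\rangle_1}{\langle P\rangle_0},\qquad U^{\rm o}=P^{\rm o}-\lambda sP^{\rm e},\qquad V^{\rm e}=Q^{\rm e}-\lambda sQ^{\rm o},$$

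$$\gamma=\frac{\langle Q\rangle_1}{\langle V^{\rm e}\rangle_0},\qquad U^{\rm e}=P^{\rm e}-\gamma sU^{\rm o},\qquad V^{\rm o}=Q^{\rm o}-\gamma sV^{\rm e}.$$

Then $\lambda,\gamma\ge0$. Uniformly in $t$, they tend to zero and $U,V\to w^2$.

We have $\deg U^{\rm o}<2\nu$ and $P^{\rm e}V^{\rm e}-U^{\rm o}Q^{\rm o}=(ww_*)^2$, so $\deg V^{\rm e}\le2\nu$. It follows that $U$ and $V$ have degree $2\nu$. The pair $(U,V)$ arises from $(P,Q)$ by reversal, removal of the residues $\lambda$ and $\gamma$ at infinity, and another reversal. It is admissible by Lemma 2(c) and (d), and hence $\langle U\rangle_0\langle V\rangle_0=1$. Substitution gives

$$\frac{D_m}{N_m}=ts+\frac{V^{\rm o}+V^{\rm e}Y_L}{U^{\rm e}+U^{\rm o}Y_L},\qquad Y_L=\gamma s+\frac1{1+\lambda s}. \tag{12}$$

The load $Y_L$ has one resistor. Lemma 5 will therefore give a contradiction if, for all large $m$, some $t$ makes $\langle V\rangle_0=1$.

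*Step 4: Choice of $t$.* At $t=c_m$ we have $\langle V\rangle_0=\theta_m-\lambda\langle Q\rangle_{-1}<1$.

At $t=0$, put $H=Q-P=2h_mu$. The definitions and the bound $\deg V^{\rm e}\le2\nu$ give

$$\begin{aligned}
\langle V\rangle_0-\langle U\rangle_0&=\langle H\rangle_0-\lambda\langle H\rangle_{-1}+(\gamma-\lambda)\langle P\rangle_{-1}-\gamma\lambda\langle P\rangle_{-2},\\
(\gamma-\lambda)\langle Q\rangle_0&=\langle H\rangle_1-\lambda\langle H\rangle_0+\gamma\lambda\langle Q\rangle_{-1},\\
\gamma\lambda\langle V\rangle_0&=\langle H\rangle_2.
\end{aligned}$$

Let the three highest coefficients of $w^2$ be $1,a_1,a_2$, and those of $u$ be $1,b_1,b_2$. As $m\to\infty$,

$$\frac{\langle V\rangle_0-\langle U\rangle_0}{2\|h_m\|}\to\hat h_d+(a_1+b_1)\hat h_{d+1}+(a_1^2+a_1b_1+b_2-a_2)\hat h_{d+2}.$$

The two parentheses are $4\eta K+O(1)$ and $8\eta^2K^2+O(K)$. The polynomial $\hat h$ does not depend on $K$. By Step 2, we can therefore fix $K$ so large that this limit is positive. Then $\langle V\rangle_0>1$ at $t=0$ for large $m$, and continuity in $t$ completes the proof. ∎

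### B. Necessary Conditions and the Resulting Criterion

Define

$$r(Z)=\max\Big\{\lim_{\omega\to0}\operatorname{Re}Z(j\omega),\ \lim_{\omega\to\infty}\operatorname{Re}Z(j\omega)\Big\}.$$

The next lemma is a direct consequence of the classical no-amplification property [15].

**Lemma 8.** If $\rho(Z)=1$, then $r(Z)\,r(1/Z)\le1$.

*Proof.* Let the resistance be $R$. Let $T_v$ and $T_i$ be the rational transfer functions from the terminal voltage and current to those of the resistor.

For $s>0$ all edge admittances are positive. The maximum principle gives $|T_v(s)|\le1$. Current flows from higher to lower potential, so it has no cycles, and $|T_i(s)|\le1$. Both bounds persist at $0$ and $\infty$.

On the axis, power balance gives $\operatorname{Re}Z=R|T_i|^2$ and $\operatorname{Re}Y=|T_v|^2/R$. Hence $r(Z)\le R$ and $r(Y)\le1/R$. ∎

In particular, $\rho(Z)=2$ whenever $Z(0)$ and $Z(\infty)$ are finite, positive and different. Thus (1) equals two.

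**Definition 3.** A PR function is *exceptional* if it has a pole at one of $0,\infty$, a zero at the other, and $0<r(Z)r(1/Z)\le1$.

**Theorem 3.** Let $Z$ be PR, and neither lossless nor exceptional. Then $\rho(Z)=1$ if $r(Z)r(1/Z)\le1$, and $\rho(Z)=2$ otherwise.

*Proof.* The second statement follows from Theorem 2 and Lemma 8.

For the first, write $Z=N/D$ in lowest terms, with degree $n$, and let $\Phi=ND_*+N_*D\neq0$. Let $\mu_0$ be half the order of vanishing of $\Phi$ at $0$, and let $\mu_\infty=n-\frac12\deg\Phi$. These integers have the following properties.

- The substitution $s\mapsto1/s$ exchanges them.
- We have $\mu_\infty=0$ exactly when $Z(\infty)$ is finite and nonzero.
- Removing a pole of $Z$ or $Y$ at infinity lowers $\mu_\infty$ by one and preserves $\mu_0$.
- If $Y$ has a pole at infinity, then $\operatorname{Re}Z(j\omega)\to0$ there, and $\operatorname{Re}Y(j\omega)$ has a positive limit exactly when $\mu_\infty=1$. The same holds with $Z$ and $Y$ exchanged.

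We may assume that $\mu_0\le\mu_\infty$. There are four cases.

If $\mu_\infty\ge2$, remove poles until $(\mu_0,\mu_\infty)=(0,2)$, scale, and apply Lemma 7.

If $(\mu_0,\mu_\infty)=(0,0)$, the hypothesis says that $Z(0)=Z(\infty)$, and Theorem 1 applies.

If $(\mu_0,\mu_\infty)=(0,1)$, scale so that $Z(0)=1$. The hypothesis says that $\theta\le1$ for whichever of $(N,D)$ and $(D,N)$ has the form of Section IV-A. Lemma 7 applies.

If $(\mu_0,\mu_\infty)=(1,1)$, then $Y$ or $Z$ has poles at both ends, because $Z$ is not exceptional. Write that function as $cs+c'/s+W$, where $W$ is finite and positive at both ends. Remove $c'/s$ if $W(\infty)\le W(0)$, and remove $cs$ otherwise. This leaves the preceding case, or its image under $s\mapsto1/s$. ∎

## V. Examples

### A. A Biquadratic Family

Let $Z=(s^2+as+1)/(s^2+bs+1)$, with $a,b>0$. Then $f=s^2+\varphi s+1$, where $\varphi=\sqrt{ab}$. A lattice step at $k=1$ has $z=(2+a)/(2+b)$, and maps $(a,b)$ to $(bz,a/z)$.

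Take $K=\eta=1$ in (10), and put $x=s+1/s$. For the two-port of Lemma 5, one finds $C=\Gamma=1/(a+\varphi+2)$ and

$$\sum_i\frac{p_iq_i\,s}{s^2+\omega_i^2}=\frac{(b-a)(\varphi+2)\,x}{4\left[(a+\varphi+2)x^2+2a\varphi\right]}.$$

The matrix residues have rank one, because $\det\mathbf Y=Q^{\rm o}/P^{\rm o}$ has simple poles. The right side is a multiple of a lossless PR function, so the $p_iq_i$ share a sign. Letting $s\to0$ and $s\to\infty$ shows that (7) is equivalent to

$$|a-b|(\varphi+2)\le4.$$

For $(a,b)=(4,1/4)$ the test fails. One step, with $z=8/3$, gives $(2/3,3/2)$, which passes. So one lattice, one block from Lemma 4 and a unit resistor realize this impedance.

### B. Insertion-Loss Filters

Place a transformerless LC two-port between a source of unit resistance and a load resistor. If the input impedance is $Z$, the fraction of the available power delivered to the load is $G(\omega)=1-|S(j\omega)|^2$, where $S=(Z-1)/(Z+1)$.

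**Corollary 1.** Let $G\not\equiv0$ be rational in $\omega^2$, with $0\le G\le1$. Then $G$ is the gain of such a filter, for some load resistance, if and only if $G(0)=G(\infty)$ or $G(0)G(\infty)=0$.

*Proof.* If both end values are positive, then $Z(0)$ and $Z(\infty)$ are finite and positive. By Lemma 8 they are equal, and hence $G(0)=G(\infty)$.

Conversely, let $S$ be a stable real rational spectral factor of $1-G$, and put $Z=(1+S)/(1-S)$. Multiplying $S$ by a stable all-pass function preserves $G$.

If $G(0)=G(\infty)$, multiply by $(1-s)/(1+s)$ if necessary, so that $S(0)=S(\infty)$. Then $Z(0)=Z(\infty)\in[0,\infty]$, and Theorem 3 gives $\rho(Z)=1$.

Otherwise we may assume that $G(0)>0=G(\infty)$. Choose the sign of $S$ so that $S=-1+\sigma/s+O(s^{-2})$, and multiply it by $(s-K)^2/(s+K)^2$. This preserves $Z(0)$, while

$$\lim_{\omega\to\infty}\operatorname{Re}Y(j\omega)=\frac{\lim_{\omega\to\infty}\omega^2G(\omega)}{(\sigma+4K)^2}.$$

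For large $K$ this is at most $Y(0)$, and Theorem 3 applies. ∎

### C. The Cost in Storage Elements

No bound in terms of the degree is possible for the size of a two-resistor realization. Consider

$$Z_K(s)=1+\frac2{1+Ks}+\frac2{1+s/K}.$$

Suppose that along some sequence $K\to\infty$ these functions have two-resistor realizations of bounded size. Pass to a subsequence with a fixed graph, on which the two resistances converge to $R_1,R_2\in[0,\infty]$.

Each storage element has unit impedance at just one $s>0$. So we can choose $s_K$ with $Ks_K\to\infty$ and $s_K/K\to0$, such that every storage impedance at $s_K$ tends to $0$ or $\infty$ along a further subsequence. Then $Z_K(s_K)\to3$, whereas $Z_K(0)=5$ and $Z_K(\infty)=1$.

Effective resistance is continuous when edge resistances range over $[0,\infty]$. Hence $1$, $3$ and $5$ all occur among

$$(R_1^{-1}+R_2^{-1})^{-1},\quad R_1,\quad R_2,\quad R_1+R_2.$$

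The middle value $3$ must be one of the resistances. To obtain $5$, the other must be $2$ or $5$. Neither choice produces $1$, which is a contradiction.

Thus the unbounded number of lattice steps reflects the problem itself, already in degree two.

## VI. Conclusions

Every positive-real function has an exact transformerless realization with at most two resistors, and this number is optimal. Removing the transformers from Darlington's theorem therefore costs at most one extra resistor. The same method describes all power gains of transformerless LC filters.

Two questions remain. For the exceptional functions of Definition 3, we have shown that $\rho$ is one or two, but we have not given a rule that decides which. We have also not determined how many storage elements a given function requires when only two resistors are allowed.
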